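# ANNULAR AND TOROIDAL DEHN FILLINGS AT DISTANCE THREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a hyperbolic 3-manifold with an annular Dehn filling and a toroidal Dehn filling at distance $\Delta$. Gordon and Wu determined $M$ when $\Delta\ge4$, and Lee and Teragaito showed that $\partial M$ consists of at most three tori when $\Delta=3$. We give the complete classification for $\Delta=3$. The manifold $M$ is the magic manifold, a filling of one of its cusps, or one of four explicit manifolds with two cusps.

## §1. Introduction

Let $M$ be a compact, connected, orientable 3-manifold, and let $r_1,r_2$ be slopes on a torus $T_0\subset\partial M$. We write $M(r)$ for the result of $r$-Dehn filling, and $\Delta$ for the distance between $r_1$ and $r_2$. Hyperbolic manifolds are allowed to have geodesic boundary, as in [GW1]. A manifold is *annular* or *toroidal* if it contains an essential annulus or torus.

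Suppose $M$ is hyperbolic, $M(r_1)$ is annular and $M(r_2)$ is toroidal. Gordon [Go1] proved that $\Delta\le5$. Gordon and Wu [GW1] showed that only three manifolds have $\Delta\ge4$, and obtained infinitely many with $\Delta=3$ by filling the *magic manifold*. Lee and Teragaito [LT] proved that if $\Delta=3$ then $\partial M$ is a union of at most three tori. This is the strongest earlier result we know at distance 3. For a reducible filling in place of the annular one, the examples at distance 3 were classified by Kang [K].

Let $C_3,C_4,C_5$ be the chain link exteriors called $M_3,M_4,M_5$ in [MPR], with the slope conventions used there. Thus $C_3$ is the magic manifold. Put
$$E_3=C_4(\cdot,-2,\cdot,-2),\qquad E_4=C_4(\cdot,-\tfrac12,4,\cdot),$$
where a dot marks an unfilled cusp and $T_0$ is the first cusp. Two further manifolds $E_1,E_2$, each with a pair of slopes, are constructed in Definition 5.1.

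**Theorem 1.1.** *Suppose $M$ is hyperbolic, $M(r_1)$ is annular, $M(r_2)$ is toroidal, and $\Delta=3$. Then, up to homeomorphism, one of the following holds.*

1. *$M=C_3$, or $M=C_3(s)$ with $s\notin\{0,1,2,3,\infty\}$, and $\{r_1,r_2\}=\{0,3\}$.*
2. *$M=C_3(s)$, and $(s;\{r_1,r_2\})$ is one of*
$$(-1;\{-1,2\}),\ (\tfrac12;\{1,4\}),\ (4;\{\tfrac12,2\}),\ (\tfrac32;\{1,\tfrac52\}),\ (\tfrac52;\{0,\tfrac32\}),\ (\tfrac52;\{\tfrac32,3\}).$$
3. *$M=E_1$ or $E_2$, with the slopes of Definition 5.1.*
4. *$M=E_3$ or $E_4$, and $\{r_1,r_2\}=\{-1,2\}$.*

*Conversely, each manifold listed is hyperbolic, and its two slopes can be ordered so that the first filling is annular and the second is toroidal.*

The three manifolds of [GW1] are fillings of $C_3$, so the list contains every manifold with $\Delta\ge3$. At distance 2 there are examples with arbitrarily many boundary tori [Go2], so no such list exists there.

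**Corollary 1.2.** *The magic manifold is the only hyperbolic manifold with more than two boundary components that has an annular and a toroidal filling at distance at least 3.*

For $E_1$ and $E_2$, the toroidal filling is the union of the Whitehead link exterior and the twisted $I$-bundle over the Klein bottle. It is not a graph manifold, so $E_1$ and $E_2$ cannot be obtained by filling $C_3$, or even $C_5$.

The proof uses the intersection graphs of the annulus and the torus. Section 2 collects their standard properties. Section 3 describes the faces by two reflections of a circle when one surface has two antiparallel vertices, and bounds the number of faces by intersecting them with a fixed curve. It also gives a criterion for $M$ to be a filling of $C_5$. The use of $C_5$ to recognize a configuration of faces follows Gordon and Luecke [GL3].

Sections 4 and 5 treat the cases where the annulus or the torus has two vertices, and Section 6 excludes all others. Sections 4 and 6 start from counts that also appear in [LT]. Section 7 verifies the examples and reads off the fillings of $C_5$ from [MP], [MPR] and [M]. The last two of these are computer-assisted, and nothing else in our argument is.

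## §2. Preliminary lemmas

In §§2–6 we assume the hypotheses of Theorem 1.1. By [LT], $\partial M$ consists of tori, and there is at least one besides $T_0$. We use the following consequence of [W, Theorems 4.1, 5.1], [L], [GL2] and [GW2].

(2.1) *If a hyperbolic manifold has at least two boundary components, then a filling at distance 3 from an annular or toroidal filling is irreducible and $\partial$-irreducible.*

Let $K_i$ be the core of the solid torus attached in $M(r_i)$. Choose an essential annulus $A\subset M(r_1)$ and an essential torus $T\subset M(r_2)$ that meet $K_1$ and $K_2$ in the least possible numbers of points, $a$ and $t$. Put $F_1=A\cap M$ and $F_2=T\cap M$, and make every component of $F_1\cap F_2$ essential in both surfaces. The arcs of intersection form graphs $\Gamma_1\subset A$ and $\Gamma_2\subset T$, with vertices $u_1,\dots,u_a$ and $v_1,\dots,v_t$.

We follow the terminology of [GW1, §2]. An edge end on $\partial u_i\cap\partial v_j$ has label $j$ in $\Gamma_1$ and $i$ in $\Gamma_2$, so each label occurs three times at each vertex. An edge is *positive* if it joins parallel vertices, that is, vertices of the same sign, and *negative* otherwise. A *family* is a maximal set of parallel edges. An *S-cycle* is a Scharlemann cycle of length 2. An *$x$-face* is a disk face of the subgraph consisting of all vertices and all positive edges with an end labeled $x$.

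Suppose $M(r_2)$ contains a Klein bottle meeting $K_2$ in at most $t/2$ points. The boundary of its regular neighborhood is an essential torus, because $M(r_2)$ is irreducible, toroidal, and has boundary. In this *Klein case* we take that torus as $T$, and make $F_1$ vertical in the neighborhood. All corners of $\Gamma_1$ on that side then lie in bigons.

**Lemma 2.1.**

1. *An edge is positive in one graph exactly when it is negative in the other. No two edges are parallel in both graphs.*
2. *If one graph has a Scharlemann cycle, then the other surface is separating, and the edges of the cycle do not lie in a disk in it. All Scharlemann cycles of $\Gamma_2$ have the same label pair.*
3. *If $t>2$, then $\Gamma_1$ has no extended Scharlemann cycle of any length.*
4. *A family of $\Gamma_2$ has at most $a$ edges. In either graph, a label occurring twice among the ends of a positive family is a label of an S-cycle.*
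5. *Any $t$ consecutive edges of a negative family of $\Gamma_1$ form disjoint essential cycles on $T$. If $t>2$ and the family has more than $t$ edges, then they form a single cycle, and all vertices of $\Gamma_2$ are parallel.*
6. *Every $x$-face contains a Scharlemann cycle. If $a\ge3$ and $\Gamma_2$ has an $x$-face, then $x$ is a label of a Scharlemann cycle of $\Gamma_2$.*

*Proof.* Part (3) is [GL1, Theorem 3.2]. Part (6) is [HM, Proposition 5.1] and [LOT, Theorem 4.5]. The rest is in [GW1, Lemmas 2.2–2.5]. □

If $a\ge3$ and $\Gamma_2$ has a Scharlemann cycle, we take its labels to be $1,2$ and call $u_1,u_2$ *special*.

**Lemma 2.2** (cf. [LT, §5]). *Suppose $a\ge3$. A non-special vertex has at most $t$ negative ends. If $m$ edges join the special vertices, and $k_i$ other negative edges meet $u_i$, then $m+2k_i\le2t$.*

*Proof.* If $u_x$ has $N$ negative ends, then $\Gamma_2$ has $N$ positive $x$-edges, and hence at least $N-t$ $x$-faces. This gives the first claim. For $x=i$, each of these faces contains a Scharlemann cycle, and these cycles share no edges. Hence $m\ge2(m+k_i-t)$. □

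In particular, if all vertices of $\Gamma_2$ are parallel, then $a=2$ and $u_1,u_2$ are antiparallel.

**Lemma 2.3.** *Let $X\subset M$ be a connected submanifold bounded by $T_0$ and other tori, such that $\pi_1X$ has nonabelian image in $\pi_1M$. Then $M$ is obtained from $X$ by Dehn filling some of the other tori.*

*Proof.* Each of these tori is inessential in $M$. On its side away from $X$ it therefore bounds a collar of a boundary component, a solid torus, or a knot exterior contained in a ball. In the last case we can replace the knot exterior by a solid torus without changing the ball. □

## §3. Surfaces with two vertices

Let $\widehat F$ be $A$ or $T$, and suppose it has exactly two vertices $w_1,w_2$, which are antiparallel. Put $F=\widehat F\cap M$. If $\widehat F=A$, we regard it as an essential annulus in an abstract torus. Let $G$ be a union of components of the graph on the other surface, with $n$ vertices. We discard all edges not in $G$ and renumber the labels mod $n$.

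Identify the torus with $\mathbb R^2/\mathbb Z^2$, with $w_1=(0,0)$ and $w_2=(\frac12,\frac12)$. By [GW1, Lemma 4.2], we may assume the graph on $\widehat F$ consists of $p$ horizontal loops at each vertex and four *classes* $Q_1,\dots,Q_4$ of parallel edges. These leave $w_1$ to the northeast, northwest, southwest and southeast. Let $Q_i$ have $q_i\ge0$ edges. If $\widehat F=A$ then $q_3=q_4=0$. Put
$$h=\tfrac12(q_1+q_2),\qquad h'=\tfrac12(q_3+q_4),\qquad\text{so that}\qquad h+h'+p=\tfrac32n.$$

The half turn $j$ about $(\frac14,\frac14)$ exchanges $w_1$ and $w_2$ and preserves each class. We use it to identify both $\partial w_i$ with $\mathbb R/3n\mathbb Z$, the edge ends being the midpoints of $3n$ unit intervals. The ends fill consecutive intervals $L',P_1,P_2,L,P_3,P_4$, where $P_i$ belongs to $Q_i$ and $L,L'$ belong to the loops. We choose the origin so that
$$U=P_1\cup P_2=[-h,h],\qquad L=[h,h+p],\qquad L'=-L,$$
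and put $U'=P_3\cup P_4$. Passing to the other end of an edge is an involution $\iota$. It reflects each $P_i$ in its center, and is $m\mapsto-m$ on $L\cup L'$.

The curves $\partial F$ cut $T_0$ into a black and a white *tube*. Adding a tube to the twice-punctured torus gives a closed surface $S_b$ or $S_w$ of genus 2. The corners in a tube join position $m$ on one vertex to position $R(m)=c-m$ on the other, for some $c\in\mathbb Z/3n$. We write $R_b,c_b$ and $R_w,c_w$ for the two tubes. Since $\Delta=3$,
$$c_w-c_b\equiv\pm n\pmod{3n}.$$
Let $|c|$ be the distance from $c$ to $3n\mathbb Z$. The symmetry $m\mapsto-m$ changes the signs of $c_b,c_w$. The symmetry $m\mapsto m+\frac32n$ preserves them and exchanges $U$ with $U'$.

In §§3–5 a *face* means a boundary curve of a complementary region of $G$, regarded as a curve on $S_b$ or $S_w$. It is a *disk face* if the region is a disk face of the whole graph. Faces are traced out by $R\iota$, which is a translation on each interval:
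$$\begin{array}{c|ccccc}
&P_1&P_2&P_3&P_4&L\cup L'\\ \hline
R\iota&c+q_2&c-q_1&c+q_4&c-q_3&c
\end{array}\tag{3.1}$$
The two labels of an edge in $Q_i$ differ by the corresponding translation, mod $n$.

Faces meet $\partial F$ minimally. Hence they are essential, and parallel faces have the same sequence of classes. The loops in a face are based alternately at $w_1$ and $w_2$. A separating face crosses the tube algebraically zero times, so it contains loops and has even length.

**Lemma 3.1.** *Suppose all $q_i\le n$. A loop-free face of length at least 2 uses at least two classes, and one of length at least 3 uses some class twice. If there is a bigon with classes $Q_i,Q_j$, then $R$ exchanges the centers of $P_i$ and $P_j$.*

*Proof.* A periodic orbit of a translation that stays in one $P_i$ is a fixed point. If a face uses each of its classes once, then $R$ induces a cyclic permutation of these classes that reverses their cyclic order, so there are at most two.

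For a bigon, (3.1) shows that $R$ sends the center of $P_i$ to the center of $P_j$ or to its antipode. In the second case $R(P_i)$ misses $P_j$. □

The horizontal loops cut the torus into two annuli. Let $\gamma$ be the core of the one containing $Q_1,Q_2$, and $\gamma'$ the core of the other. Take additional horizontal loops at $w_1,w_2$ with ends at $\pm h$. In a tube, join $h$ on each vertex to $-h$ on the other, with the least possible twisting. This gives a separating curve $\nu$ on each of $S_b$ and $S_w$, with $\gamma$ on one side and $\gamma'$ on the other. A face is *confined* if it is disjoint from $\nu$.

**Lemma 3.2.**

1. *The faces of one color meet $\nu$ in $2|c|$ points altogether. Hence at most $|c|$ of them are not confined. Moreover $|c_b|+|c_w|\le2n$.*
2. *If $c=0$, all faces of that color are confined, and the loops form $p$ bigons parallel to $\nu$. Every other confined face is loop-free, with all its ends in $U$ or all in $U'$.*
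3. *Suppose all $q_i\le n$. A confined face forces $|c|\le n$, and $|c|=n$ requires $\sum q_i>n$. Bigons with classes $Q_1,Q_2$ or $Q_3,Q_4$ are confined.*
4. *If a confined face bounds a disk on one side of $F$, then so does $\nu$.*

*Proof.* Each of the two arcs of $\nu$ in the tube crosses $|c|$ corners, and $\nu$ is separating. The last inequality in (1) follows from $c_w-c_b\equiv\pm n$.

A confined face is parallel to $\nu$, or is nonseparating in one of the two punctured tori bounded by $\nu$. In the latter case it crosses the tube always in the same direction, so it has no loops. This proves (2) and (4).

For a confined face in $U$, the real translations $c+q_2$ and $c-q_1$ sum to zero along the face. Hence $-q_2\le c\le q_1$, with equality only for a monogon. Together with Lemma 3.1 this gives (3). □

Call a curve on $S_b$ or $S_w$ *short* if it consists of two or three edges from $w_1$ to $w_2$, in exactly two parallelism classes, joined by corners. The edges need not belong to $G$. It is *crossing* if one class lies in each of the two annuli above.

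Given a short curve $f$, forget all other edges. Then $R$ fixes one of the two gaps between the classes of $f$, and both gaps if $f$ is a bigon. Taking such a gap as $U'$ makes $f$ confined. So $f$ is disjoint from a curve $\nu_f$ of the same form as $\nu$. The two loops of $\nu_f$ run parallel to the cycle formed by the classes of $f$, on opposite sides of it. If $f$ bounds a disk, so does $\nu_f$.

We say $M$ is *of chain type* if it is obtained from $C_5$ by filling at most three cusps other than $T_0$, and one of $r_1,r_2$ lies in $\{0,1,\infty\}$.

**Lemma 3.3.** *Let $F\subset M$ be a twice-punctured torus with antiparallel vertices that contains $F_1$ or $F_2$, up to a collar. If $\nu$ bounds a disk on one side of $F$, and a crossing short curve $f$ bounds a disk on the other, then $M$ is of chain type.*

*Proof.* After a homeomorphism, the loops of $\nu$ are the horizontal circles through $w_1,w_2$, and those of $\nu_f$ are the vertical circles. Twists in the tubes extend over a neighborhood of $F\cup T_0$. Hence a regular neighborhood $X$ of the union of $F\cup T_0$ with the disks bounded by $\nu$ and $\nu_f$ is unique up to homeomorphism.

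The interior of $C_5$ is the double cover of the boundary of the 4-simplex, minus its vertices, branched over the edges [MPR, §1.1]. Use barycentric coordinates $x_0,\dots,x_4$. The sphere $x_1+x_2=x_3+x_4$ passes through vertex 0 and meets four edges, so it lifts to a twice-punctured torus.

Consider the disk $x_1=x_2$ on the side containing vertices 1, 2, and the disk $x_3=x_4$ on the other side. Each meets one edge once. Their boundaries cross at vertex 0 and at one other point, and they lift to curves $\nu,\nu_f$ in the position above. Each of the four remaining regions is a cone from one vertex, so it lifts to a cusp neighborhood.

Thus $X\cong C_5$. Capping off $F$ gives an essential torus in the corresponding filling of $C_5$, so the slope of $\partial F$ is $0$, $1$ or $\infty$ (see Theorem 7.2). Now apply Lemma 2.3. □

Call a face *good* if it is disjoint from $\gamma'$ and from some crossing short curve that meets $\gamma'$ once, or if the same holds with $\gamma$ in place of $\gamma'$. By symmetry we always use $\gamma'$.

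**Lemma 3.4.**

1. *Suppose $2p\le n+2$. A face is good if it is nonseparating, contains loops and has length at most 3, or if it is separating of length 4.*
2. *Suppose a good face bounds a disk, and that after cutting its side along this disk, $\gamma'$ is a longitude of a solid torus. Then a crossing short curve bounds a disk on that side.*

*Proof.* (1) A face of length 4 consisting of loops would give four points of $L\cup L'$ spaced $3n/4$ apart. Then $4\mid n$ and $p>3n/4$, which is impossible. So a separating face of length 4 alternates between loops and other edges. As it is null-homologous, these two other edges lie in the same class. In every case we may therefore assume that the face has no ends in $U'$.

Forget all other edges, and let $g$ be the gap containing $U'$.

- For a nonseparating bigon, $R$ fixes both ends, so $R(g)$ is the gap containing $U$.
- For a triangle, $R$ fixes one loop end, so $R(g)$ lies between that end and the edge in $U$.
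- For the square, $R(g)$ lies between the two parallel edges.

In each case, one new edge with both ends in $g$ and one with both ends in $R(g)$ form the required crossing bigon.

(2) The meridian of the solid torus is the image of the given short curve under a power of the Dehn twist about $\gamma'$. This image is again short and crossing. □

## §4. The case that $a=2$

In this section $A$ has two antiparallel vertices, and either $t\ge3$ or all vertices of $\Gamma_2$ are parallel. We apply §3 with $\widehat F=A$, $G=\Gamma_2$ and $n=t$. By Euler's formula there are at least $2t$ disk faces. Monogons are never disk faces.

**Lemma 4.1.** *If there is a confined disk face of one color and a good disk face of the other, then $M$ is of chain type.*

*Proof.* Say the good face is white. Then $\nu$ bounds a disk on the black side. Compress the union of $F_1$ and the white tube along the good face. The component containing $\partial A$ is an annulus. Let $A'$ be a parallel copy of it, pushed further to the white side, with $\partial A'=\partial A$.

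We use $A'$ in place of the abstract annulus that completes $A$ to a torus. Then $F_1\cup A'$, moved off $\partial M$, is a twice-punctured torus. Cutting its white side along the good face leaves the product region between the two copies of $A'$, which is a solid torus with longitude $\gamma'$. Now apply Lemmas 3.4(2) and 3.3. □

**Lemma 4.2.** *If all vertices of $\Gamma_2$ are parallel, then $M$ is of chain type.*

*Proof.* Here $p=0$ and $q_1+q_2=3t$. Assume $q_1\ge q_2$, and let $e_1,e_2,\dots$ be the consecutive edges of $Q_1$.

The edges $e_1,\dots,e_t$ form a single essential cycle on $T$. For $t\ne2$ this follows from Lemma 2.1(5). If it failed for $t=2$, all edges of $\Gamma_2$ would be loops and three would be parallel, contrary to Lemma 2.1(4).

Suppose $q_1\ge t+2$. The edge $e_{t+1}$ is not parallel to $e_1$ on $T$, and $e_2\cup\dots\cup e_{t+1}$ is essential. So $e_1\cup\dots\cup e_{t+1}$ cuts $T$ into a disk. The $t+1$ bigons between these edges and $e_{t+2}$, together with the attached solid torus, form the product of this graph with an interval. A neighborhood of their union with $T$ is then bounded by a sphere. This is impossible, since $M(r_2)$ is irreducible and has boundary.

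Hence $q_1\le t+1$, and $(t,q_1,q_2)$ is $(1,2,1)$ or $(2,3,3)$.

If $t=1$, then $R\iota$ is rotation by $c+1$. There are two disk faces, so we may take $c_b=0$ and $c_w=1$. The black triangle is confined. The reflection $R_w$ carries the gap $\frac32$ containing $U'$ to the center of $P_1$, so the white triangle is good, as in Lemma 3.4.

If $t=2$, then $R\iota$ is rotation by $c+3$, which is odd. There are three bigons if $c=0$, and one hexagon if $c=\pm2$. So we may take $c_b=0$ and $c_w=2$, and all faces are disk faces. Now $R_w$ carries the gap $3$ to the gap $-1\in P_1$, and fixes $\iota(-1)=-2$. New edges at these three gaps form a crossing triangle disjoint from the hexagon. So the hexagon is good.

In both cases Lemma 4.1 applies. □

**Lemma 4.3.** *If $t\ge3$ and not all vertices of $\Gamma_2$ are parallel, then $M$ is of chain type.*

*Proof.* By Lemma 2.1(5), $q_1,q_2\le t$, so $p\ge t/2$. The loop ends fill a single interval $\mathcal L=L\cup L'$, and the labels of the $k$-th loop from its center differ by $2k-1$. By Lemma 2.1(1) and (3), $t$ is even and $p\le t/2+1$. If $p=t/2+1$, the loops contain an S-cycle.

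Suppose there is no disk bigon. Since there are $6t$ corners, all faces are triangles. On each side exactly $p$ corners then join two loop ends, so $\mathcal L\cap R\mathcal L$ has length $p$. Thus $|c_b|=|c_w|=p$, which forces $p=t/2$ and $q_1=q_2=t$. But then every translation in (3.1) is congruent to $t/2$ mod $t$, and there are no triangles.

So there is a disk bigon, say black. A nonseparating bigon of loops would require $c_b=3t/2$ and $2p>3t/2$, which is impossible. Hence the bigon is confined, and $c_b=0$ or $c_b=(q_1-q_2)/2$.

If $p=t/2+1$, then $T$ is separating, so the translations on $P_1,P_2$ are even. It follows in all cases that $c_b=0$, and that $\{q_1,q_2\}$ is $\{t,t\}$ or $\{t,t-2\}$. There are $p+\gcd(q_1,q_2)$ black faces. By symmetry take $c_w=t$.

If $q_1=q_2=t$, the white faces are $t$ monogons and $t/2$ separating squares. The squares must be disk faces, and they are good.

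Otherwise $U\cap R_wU\subset P_2$, so every loop-free white face is a monogon. There are thus at most $p$ white disk faces, and $2t\le2p+2=t+4$. So $t=4$, and every loop lies in a white disk face containing exactly two loops.

If $(q_1,q_2)=(4,2)$, such a face would give $8+6k\equiv0\pmod{12}$ for some $k$, which is impossible. If $(q_1,q_2)=(2,4)$, the two edges of $Q_1$ lie in a separating square, which is a good disk face. Lemma 4.1 completes the proof. □

## §5. The case that $t=2$

In this section $T$ has two antiparallel vertices. We first construct the two exceptional manifolds.

**Definition 5.1.** In the model of §3 take $n=2$ and $p=q_1=\dots=q_4=1$. Let $(c_b,c_w)=(0,2)$ for $E_1$, and $(c_b,c_w)=(3,1)$ for $E_2$.

In both cases the black faces are three bigons. The white faces are a square $D$, together with a bigon for $E_1$ and two monogons for $E_2$. Thicken $F\cup T_0$ to a 3-manifold with boundary $T_0\cup S_b\cup S_w$. Attach 2-handles along the black bigons and along $D$, and cap off the spheres. The result is $E_i$, and it has one boundary torus $T_1$ besides $T_0$. The slope $r_2$ is that of $\partial F$, and $r_1$ is that of the closed curves formed by the corners.

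Choose a component $G$ of $\Gamma_1$ that is innermost among those lying in a disk in $A$, or any component if there are none of these. It has $2n+2$ faces, of which one or two are not disk faces. We call those *bad*, and call a color *open* if it has a bad face. If $d_b,d_w$ count the disk faces, then
$$d_b+d_w\ge2n.$$

Suppose $p=q_i=n/2$, that $(c_b,c_w)$ is $(0,n)$ or $(\frac32n,\frac12n)$, and that the black bigons and white squares are disk faces. Then Lemma 2.3 shows that $M$ is $E_1$ or $E_2$ respectively, with the stated slopes.

Compressing $S_b$ or $S_w$ along a disk face gives one or two tori in $M$, and these are separating. Hence $T$ is separating, and $F_2$ cuts $M$ into $M_b$ and $M_w$.

A bad face is essential in $F_1$, so it is nontrivial in $\pi_1M$. Two nonparallel nonseparating disk faces of one color would make every face of that color trivial. So for an open color, the nonseparating disk faces are all parallel.

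**Lemma 5.2.** *We have $q_i\le n$ and $2p\le n+2$, and one of the following holds.*

*(I) $p\le n/2$, and either $h,h'\ge n/2$ or one of $h,h'$ equals $n$.*

*(II) The interior of $L$ contains a multiple $x$ of $n/2$, at distance 1 from an endpoint of $L$. If $n\ge3$, then $c_b\equiv c_w\equiv0\pmod n$.*

*Proof.* By Lemma 2.1(4), $q_i\le n$ and $p\le n$. By Lemma 2.1(2) and (4), at most two labels occur twice among the loop ends at $v_1$. So $2p\le n+2$.

If the interior of $L=[h,\frac32n-h']$ contains no multiple of $n/2$, then (I) holds. Suppose it contains one, $x$. The positions $x+s$ and $-(x-s)$ have the same label. By Lemma 2.1(1), $x$ is not an edge end, so the labels $x\pm\frac12$ are repeated. As no other labels are repeated, $x$ is at distance 1 from an endpoint of $L$.

The repeated labels at $v_2$ are $c-x\pm\frac12$. They form the same pair by Lemma 2.1(2). If $n\ge3$, this gives $c\equiv2x\equiv0\pmod n$. □

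Let $\delta\subset F_2$ be a simple closed curve that is essential in $T$. Call $\delta$ *singular* on a side if its centralizer in the fundamental group of that side is larger than $\langle\delta\rangle$.

**Lemma 5.3.**

1. *No curve is singular on both sides.*
2. *Suppose a side is cut along an essential disk disjoint from $\delta$. Then $\delta$ is nonsingular on that side exactly when it becomes a longitude of a solid torus.*
3. *If $\nu$ bounds a disk on a side, then $\gamma$ and $\gamma'$ are singular on that side.*

*Proof.* (1) We have $\pi_1M=\pi_1M_b*_{\pi_1F_2}\pi_1M_w$, and the centralizer of $\delta$ in $\pi_1F_2$ is $\langle\delta\rangle$. If $\delta$ were singular on both sides, its centralizer in $\pi_1M$ would be nonabelian, contrary to hyperbolicity.

(2) The piece containing $\delta$ has a torus as frontier, and its group injects into $\pi_1M$. It is therefore a solid torus or a collar of a boundary torus. Its group is a free factor of the group of the side, and the claim follows.

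(3) The disk extends to an annulus with boundary on $T$ that contains an arc of $K_2$ running between $v_1$ and $v_2$. If $\gamma$ or $\gamma'$ were a longitude, this annulus would be parallel into $T$. We could then isotope $K_2$ off $T$. □

When $p=0$ we may renumber the classes cyclically, which gives a second choice of $\nu$.

**Lemma 5.4.** *Suppose no disk face is confined, for either choice of $\nu$ if $p=0$. Then $M$ is of chain type, or $M=E_2$.*

*Proof.* By Lemma 3.2(1),
$$2n\le d_b+d_w\le|c_b|+|c_w|\le2n.$$
So $d_b=|c_b|$ and $d_w=|c_w|$, every disk face meets $\nu$ exactly twice, and every bad face is confined.

Let white be open. Then $n/2\le|c_w|\le n$, and the bad white faces are loop-free. A separating curve that meets $\nu$ twice is isotopic to $\nu$, and such a face would force $c_w=0$. Hence the white disk faces are all parallel.

*Case 1: $p>0$.* The white disk faces contain loops, so $|c_w|\le p$.

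Suppose $|c_w|>n/2$. Then (II) holds, and we get $|c_w|=p=n=2$. But then $\sum q_i=n$, contrary to Lemma 3.2(3).

So $|c_w|=n/2$ and $d_b=|c_b|=3n/2$. All black faces are then disk bigons, so $R_b$ preserves $L\cup L'$, and $h=h'$. Case (II) would now give $n=2$ and $L=[\frac12,\frac52]$, which does not satisfy (II). Hence $p=h=h'=n/2$.

By symmetry, $c_w=n/2$ and there is a bad face in $U$. Its ends lie in $U\cap R_wU=[0,n/2]$. Since $\iota$ takes the positive points of $P_1$ to negative ones, this face is a monogon in $Q_2$. So $q_1=q_2=n/2$. Applying (3.1) to a black bigon through $Q_2$ gives $q_4=q_1$. Thus all $q_i=n/2$, and $M=E_2$.

*Case 2: $p=0$.* The bad white faces are confined for both choices of $\nu$, so they are monogons. A disk bigon of either color has classes $Q_1,Q_3$ or $Q_2,Q_4$. By Lemma 3.1 these two kinds cannot occur in the same color.

At least three classes are nonempty, so not all black faces are disk bigons. Hence $d_w>n/2$. By Lemma 3.1 the white disk faces are bigons, say with classes $Q_1,Q_3$. All edges of $Q_2\cup Q_4$ then lie in white monogons.

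Since $d_b\ge n$, there is a short black disk face $f$. There are three possibilities.

- Exactly one class of $f$ is $Q_1$ or $Q_3$. Forget the unused class and renumber, so that the white bigon is confined and $f$ is crossing. Then $M$ is of chain type by Lemma 3.3.
- The classes of $f$ are $Q_2,Q_4$. The black translation on these classes is $\pm n$. So $f$ passes through three points spaced $n$ apart, and these lie in three different classes. This is impossible.
- The classes of $f$ are $Q_1,Q_3$. The white translations on them are $\tau$ and $-\tau$, with $\tau\not\equiv0$. The black ones are obtained by adding the same $\pm n$ to both. A bigon would give $2n\equiv0$, and a triangle would give $\tau\equiv0\pmod{3n}$. Both are impossible. □

**Lemma 5.5.** *If some disk face is confined, then $M$ is of chain type, or $M=E_1$.*

*Proof.* Say the face is black. Then $\nu$ bounds a black disk. So $\gamma$ and $\gamma'$ are singular on the black side, and hence not on the white side.

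By Lemma 5.3(3), no white disk face is parallel to $\nu$. Applying the same statement to $\nu_f$ shows that every short white disk face $f$ is crossing. If a white disk face is crossing or good, then $M$ is of chain type by Lemmas 5.3(2), 3.4 and 3.3.

So assume that all white disk faces have length at least 4, and that the separating ones have length at least 6. Then $d_w\le3n/4$ and $d_b\ge5n/4$. Moreover,
$$\text{if white is open, then}\quad d_w\le p\quad\text{or}\quad d_w<2n/3.\tag{5.1}$$
Indeed, either every white disk face contains a loop at $v_1$, or the $k$ nonseparating ones are loop-free. In the second case $k\le n/2$ by Lemma 3.1, and $d_w<k+(3n-4k)/6\le2n/3$.

Every black disk bigon is confined. For a crossing bigon would meet $\gamma$ once and make it nonsingular, while a nonseparating bigon of loops has $|c_b|=3n/2$.

CLAIM. $c_b=0$.

Suppose not, and suppose first that there are black disk bigons in both $U$ and $U'$. Then $\gamma$ and $\gamma'$ bound disjoint Möbius bands in $M_b$. With an annulus in $T$, these form a Klein bottle meeting $K_2$ once. So we are in the Klein case, and all black faces are disk bigons. They are all confined, which gives $c_b=0$.

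Hence the black disk bigons are all parallel, and there are at most $n$ of them. There is at least one, since $d_b>n$. It follows that $d_b\le4n/3$.

If black were open, its other disk faces would be separating, of length at least 4. That would give $d_b<5n/4$. So white is open and $d_w\ge2n/3$. By (5.1), $p\ge2n/3$, so (II) holds. If $n\ge3$, then $c_b\equiv0\pmod n$, while the bigon gives $|c_b|<n$. If $n=2$, then $5/2\le d_b\le8/3$. This proves the claim.

The black faces are now $p$ disk bigons, $\gcd(q_1,q_2)$ parallel faces in $U$, and $\gcd(q_3,q_4)$ parallel faces in $U'$. At most $h$ of those in $U$, and at most $h'$ of those in $U'$, are disk faces. By symmetry take $c_w=n$.

*Case 1: (II) holds.* By symmetry $x=n/2$. Let $u,u'$ be the vertices of $G$ with labels $x\pm\frac12$. They are joined by two black bigons, and at each of $u,u'$ these bigons are separated by a single white corner.

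Regard $G$ as a graph on a sphere. The two bigons, together with $u$ and $u'$, cut it into two disks. The two white corners lie in different disks, since otherwise they would form a white bigon of loops, and $c_w$ would be $0$ or $3n/2$.

The half turn $j$ takes edges to edges and corners to corners, so it induces an involution of this sphere. It exchanges the two white corners, and hence the two disks. But it preserves every black bigon of loops. So there are no other such bigons. Thus $p=2$, $h=n/2-1$ and $h'=n-1$.

If $q_3=q_4=n-1$, the edges of $Q_3$ join consecutive labels. All vertices of $G$ would then be parallel, contrary to $p>0$. So $\{q_3,q_4\}=\{n,n-2\}$.

For $n=2$ or $3$ this gives $d_b\le n$, a contradiction. For $n\ge4$ it gives $d_b\le n/2+3\le5n/4$. Equality requires all black faces to be disk faces. But then white is open and $d_w<3n/4$, again a contradiction.

*Case 2: (I) holds, $p>0$, and $h$ or $h'$ equals $n$.* Say $h=n$. The edges of $Q_2$ form $n$ white monogons, so $d_w\le2n/4$. As $d_b\le3n/2$, all other white faces are disk faces. But by (3.1), the loops lie in separating squares with edges of $Q_1$. We have excluded such disk faces.

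*Case 3: (I) holds and $h,h'\ge n/2$.* If black were open, then $d_b\le p+\max(h,h')\le n$. So white is open, and (5.1) gives $d_b>4n/3$.

If the black faces in $U'$ had length at least 3, then $d_b\le3n/2-h'/3\le4n/3$, and similarly for $U$. So all black faces are bigons. Thus $q_1=q_2=h$, $q_3=q_4=h'$, and $d_w\ge n/2$.

Since $R_w(m)=n-m$, the pairs of classes that can be joined by a white corner are
$$\{1,3\},\quad\{1,4\},\quad\{2,3\},\quad\{2,2\},\quad\{4,4\}.$$
Orient the edges from $v_1$ to $v_2$. Then $h-n/2$ corners lead from $Q_1$ to $Q_4$, and $h'-n/2$ lead from $Q_3$ to $Q_2$. So the number of white faces containing one of these corners, or a loop, is at most
$$(h-n/2)+(h'-n/2)+p=n/2.$$
Any other white face uses only one class, or alternates between $Q_1$ and $Q_3$. It is then a monogon or a bigon, so it is not a disk face. Since $d_w\ge n/2$, the bad white faces are exactly these monogons and bigons.

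If there is such a bigon, (3.1) gives $h+h'=n$. Then $h=h'=p=n/2$, and $M=E_1$.

If there is a monogon, then by symmetry $h=n$, $h'=n/2$ and $p=0$. A white disk face $D$ then has the sequence of classes $Q_3,Q_1,Q_4,Q_1$. It meets $\gamma'$ twice, in the same direction.

Consider the strip between the two $Q_1$-edges of $D$. At each end it continues through the tube into the gap between $Q_3$ and $Q_4$, and ends on $\gamma'$. So it is a disk component of $S_w-(D\cup\gamma')$. Hence $D\cup\gamma'$ lies in a punctured torus, whose boundary bounds a disk in $M_w$. This disk cuts off a solid torus around which $\gamma'$ winds twice. Thus $\gamma'$ is singular on the white side, a contradiction. □

## §6. The generic case

In this section $t\ge3$, and $A$ does not have exactly two antiparallel vertices. We will derive a contradiction. By Lemma 2.2, every non-special vertex of $\Gamma_1$ has at most $t$ negative ends.

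When $t=4$ we use the labels $0,1,2,3$. The faces in part (3) of the next lemma also occur in [GL1, §5] and [LT, §2].

**Lemma 6.1.** *Suppose $t=4$, and that $\Gamma_1$ has an S-cycle $\sigma$ whose edges form the curve $\theta\subset T$.*

1. *A side of $T$ that meets $\partial M(r_2)$ cannot contain Scharlemann cycles of both lengths 2 and 3.*
2. *Let $\delta\subset F_2$ be essential in $T$ and disjoint from $\theta$, with the two vertices not on $\theta$ in the same component of $T-(\theta\cup\delta)$. Then no annulus in $M$, with interior disjoint from $F_2$ and from the face of $\sigma$, joins $\delta$ to $\partial M(r_2)$.*
3. *Let $\sigma$ have labels $\{1,2\}$. Suppose a bigon and a triangle of $\Gamma_1$ have positive edges, and each has corners of both types $(0,1)$ and $(2,3)$. Suppose their $\{1,2\}$-edges are equal or parallel on $T$ to edges of $\sigma$. Then their side of $T$ does not meet $\partial M(r_2)$.*

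*Proof.* (1) Let the side $Z$ contain a Scharlemann cycle of length $k$. Tube $T$ and compress along its face. The new torus meets $K_2$ twice. It separates $T$ from a boundary component, so it is incompressible, and hence boundary parallel. Therefore $H_1(Z)/H_1(T)=\mathbb Z/k$, which determines $k$.

(2) The face of $\sigma$ gives a Möbius band bounded by $\theta$. Extend it by the vertex-free annulus of $T-(\theta\cup\delta)$ and by the given annulus. We get a Möbius band with boundary on a torus of $\partial M(r_2)$. After a perturbation it meets $K_2$ at most once.

A neighborhood of the band and this torus is a cable space, whose frontier meets $K_2$ at most twice. The frontier is therefore inessential. So $M(r_2)$ is a cable space or a filling of one, and is not toroidal.

(3) The two faces are homologically independent on the genus 3 surface formed by $F_2$ and the two tubes on their side. Compressing along both gives a torus in $M$. If the side meets $\partial M(r_2)$, this torus is parallel to a boundary component.

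Apart from the $\{1,2\}$-edges, the two faces have two $\{3,0\}$-edges and one further edge, which meets $\theta$ from one side. A push-off $\delta$ of $\theta$ to the other side misses both faces, so it lies on the new torus. This contradicts (2). □

Regard $A$ as a sphere with two *poles*, and let $\Gamma_1^+$ be the subgraph of all vertices and positive edges. A *piece* is a connected subgraph $\Lambda\subset\Gamma_1^+$ with at least one edge and a chosen *outer* face. We require that its other, *inner*, faces be faces of $\Gamma_1$, containing at most one pole in total. The corners of the outer face are *outer corners*.

**Lemma 6.2.** *One of the following holds.*

*(a) Some component of $\Gamma_1^+$ is a piece with no special vertex.*

*(b) Some piece contains no pole, and all its vertices but one are non-special and have all their positive edges in it.*

*(c) $\Gamma_1^+$ has exactly two components $\Lambda_1\ni u_1$ and $\Lambda_2\ni u_2$. Each is a piece with a pole and at least two vertices. The special vertex $u_i$ has just one outer corner, and every negative edge meets $u_1$ or $u_2$.*

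*Proof.* Every vertex has positive edges, by Lemma 2.2. If $\Gamma_1^+$ is connected, take an outer face containing a pole; then (a) holds.

Otherwise, at least two components have all other components in a single face, which we take as the outer face. Unless (a) or (b) holds, there are exactly two of these, and each contains one pole and one special vertex. Since $u_1$ and $u_2$ are adjacent, there are no further components. Each has $a/2\ge2$ vertices.

If $u_i$ had two outer corners, one of the parts they cut off would satisfy (b). So each has one. Two edges from $u_1$ to $u_2$ form an essential cycle by Lemma 2.1(2), and $\Lambda_1,\Lambda_2$ lie on opposite sides of it. This gives (c). □

In case (c) we put $\Lambda=\Lambda_1$. By Lemma 2.2 there are then $m+k_1+k_2\le2t$ negative edges in all.

**Lemma 6.3.** *Every label is a label of an S-cycle in $\Gamma_1$.*

*Proof.* Suppose the label $0$ is not. Let $\Lambda$ be the piece given by Lemma 6.2, with $V$ vertices, $\ell$ outer corners and $e\le1$ poles. Let $N_0$ count the ends labeled $0$ at its vertices that are not on its edges. Then $\Lambda$ has $3V-N_0$ edges with a label $0$. No two are parallel, by Lemma 2.1(4).

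Subdivide the inner faces until each is a bigon, a triangle, or a monogon around the pole. By Euler's formula there are then $3V-\ell-3+2e$ families. Hence
$$N_0\ge\ell+3-2e.$$
An outer corner containing at most $t$ ends contributes at most 1 to $N_0$. So $N_0\le\ell$ in case (a), and $N_0\le\ell+2$ in case (b). Both are impossible.

In case (c), $u_1$ contributes at most 2, so $N_0=\ell+1$ and equality holds throughout. Thus:

- $u_1$ has just one positive end labeled $0$;
- every family of $\Lambda$ has exactly one $0$-edge;
- the inner faces are bigons, triangles, and a monogon around the pole.

Traverse an outer corner in the direction of increasing labels. Let it begin at a positive end labeled $\alpha\in[0,t-1]$ and finish at one labeled $\beta\in[1,t]$. If $k$ of the negative ends in it have label $0$, it contains $kt+\beta-\alpha-1$ negative ends.

Each side of the outer face joins the $\beta$ of one corner to the $\alpha$ of the next. Moving inward through its family, we meet the label pairs $(\beta,\alpha),(\beta+1,\alpha-1),\dots$, at least until the $0$-edge. By Lemma 2.1(1) and (3), either $\beta>\alpha$, or $\beta=\alpha-1$ and the first two edges form an S-cycle. The second case requires $t$ to be even.

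Summing over the outer corners, we get
$$2t\ge t(\ell+1)-2s,$$
where $s\le\ell$ is the number of sides that begin with an S-cycle. So either $\ell=1$, or $t=4$ and $\ell=s=2$.

Suppose $\ell=1$. The outer family consists of loops at $u_1$, and contains the only positive end labeled $0$ there. Since $V\ge2$, the face inside this family is a triangle. Its other two families must have their ends labeled $0$ at another vertex $w$. They are distinct, because $w$ has three such ends. They are adjacent at $w$, so together they have at least $t+1$ edges. The ends at $u_1$ inside the loops are consecutive, so one of them is labeled $0$. This is a contradiction.

So $t=4$ and $\ell=s=2$. The outer boundary is an embedded cycle of length 2. Call the corners $(0,1),(2,3)$ white and $(1,2),(3,0)$ black. Call a family white if its edges have label pairs $\{0,1\},\{2,3\}$, and black otherwise.

Suppose some inner triangle is not a Scharlemann cycle. By symmetry it is white, so it has a $\{1,2\}$-edge and a $\{3,0\}$-edge. The family starting at the first consists of an S-cycle, followed by a white bigon ending at a $0$-edge. By Lemma 6.1(3), the white side does not meet $\partial M(r_2)$, so the black side does.

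Both families stop at their $0$-edges, since one more edge would give an S-cycle with label $0$. Neither stops at the outer face, since $s=2$. So at least one stops at a black triangle. If this triangle is not a Scharlemann cycle, the argument just given contradicts Lemma 6.1(3). If it is one, it contradicts Lemma 6.1(1).

Hence all inner triangles are Scharlemann cycles. Each has the same color as its three families, so all triangles and families have one color, say white. The white side contains Scharlemann cycles of lengths 2 and 3, so it does not meet $\partial M(r_2)$.

But the corner of the monogon around the pole is white. This face therefore contains a circle of $F_1\cap F_2$. Let $\delta$ be the one nearest $\partial A$. It is joined to $\partial M(r_2)$ by an annulus in $F_1$, so it is essential in $T$. It misses the edges of an S-cycle with labels $\{2,3\}$, and it misses a $\{0,1\}$-edge. This contradicts Lemma 6.1(2). □

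**Proposition 6.4.** *The generic case does not occur.*

*Proof.* By Lemma 6.3, two S-cycles on the same side of $T$ have disjoint label pairs. Their Möbius bands are joined by an annulus in $T$ containing at most $(t-4)/2$ other vertices. This gives a Klein bottle meeting $K_2$ at most $t/2$ times, so we are in the Klein case.

Call the side containing the Klein bottle black. A white Scharlemann cycle would be extended, so there is none. Black S-cycles with distinct label pairs give disjoint one-sided curves on the Klein bottle, so there are at most two such pairs. Hence $t=4$, and we may take the pairs to be $\{1,2\}$ and $\{3,0\}$. On $T$, the edges with each of these label pairs lie in two families, and an S-cycle uses both.

Collapse each black bigon to an edge. Every vertex now has six ends and six white corners. A white bigon with positive edges has a $\{1,2\}$-edge and a $\{3,0\}$-edge.

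CLAIM. *Two corners of such bigons at one vertex are opposite.*

Adjacent corners would give an extended S-cycle. Suppose the corners have the same type. By Lemma 2.1(4), the two bigons then use different families of $\Gamma_2$ for both label pairs.

Number the ends at each $v_i$ by $\mathbb Z/3a$, so that $(0,1)$-corners shift the number by $\pm a$ and all other corners preserve it. Each family of $\{1,2\}$- or $\{3,0\}$-edges shifts the number by a constant. The S-cycles show that two families with the same label pair have opposite shifts. So if one bigon gives $s+s'\equiv a$, the other gives $-s-s'\equiv a\pmod{3a}$. This is impossible, and the claim follows.

Now assign angles to the inner corners of the collapsed piece $\Lambda$.

- If $\Lambda$ has no bigon, use $\pi/3$ everywhere.
- Otherwise $\Lambda$ has no triangular disk face, by Lemma 6.1(3). Use $0$ for the corners of bigons and of a monogon around the pole, and $\pi/2$ for all other corners.

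Give the outer corners angle $\pi$. Define the curvature of a vertex to be $2\pi$ minus the sum of its angles. Define that of an inner face to be $2\pi$ minus the sum of its exterior angles. The total curvature is $2\pi$.

Disk faces have curvature at most 0. The face containing the pole has curvature at most $4\pi/3$ for the first assignment, and at most $\pi$ for the second.

The two corners next to a monogon do not belong to a bigon, because the loop has label pair $\{0,1\}$ or $\{2,3\}$. With the claim, this shows that a vertex has at most two zero angles, and that no two are adjacent. Consider a non-special vertex with all its positive edges in $\Lambda$, so that it has at least four ends in $\Lambda$. If it has just one outer corner, its inner corners include either three consecutive ones with at most one zero angle, or a monogon corner and its two neighbors. In every case its curvature is at most 0. The curvature is negative if the vertex has an outer corner and no negative end.

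This excludes (a). It also excludes (b), since the one remaining vertex has curvature at most $\pi$.

In case (c), $u_1$ has at least two ends in $\Lambda$. Its curvature is at most $2\pi/3$ for the first assignment and at most $\pi$ for the second, with equality only if it has exactly two. Equality must hold, and no vertex can have negative curvature.

Then $m+k_1=2t$, and Lemma 2.2 gives $k_1=k_2=0$. So no other vertex of $\Lambda$ has a negative end. As $\Lambda$ has at least two vertices, the two ends at $u_1$ do not form a loop. Hence some other vertex has an outer corner, and its curvature is negative. This is a contradiction. □

## §7. The examples

**Lemma 7.1.** *For $i=1,2$, the manifold $E_i$ is hyperbolic and $E_i(r_1)$ is annular. The manifold $E_i(r_2)$ is the union of the Whitehead link exterior and the twisted $I$-bundle over the Klein bottle.*

*Proof.* Write $M=E_i$, and let $T\subset M(r_2)$ be the torus obtained by capping off $F$. The black bigons show that $M_b$ is the twisted $I$-bundle over a punctured Klein bottle, with horizontal boundary $F$.

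Let $Y$ be the white side of $T$, and $k=K_2\cap Y$. Let $x$ be a horizontal loop, and $z$ the cycle formed by the two other edges of $D$. These generate $\pi_1T$. Let $\alpha$ be the loop formed by the edge of $D$ in $U$ followed by $k$. Reading around $D$ gives
$$\pi_1Y=\langle x,z,\alpha\mid[x,z],\ \alpha x\alpha^{-1}z\alpha^{-1}x\alpha\rangle.$$
Eliminating $z$ and putting $\alpha=b^{-1}x^{-1}$, we get
$$\pi_1Y=\langle x,b\mid[x,\ bxb^{-1}x^{-1}b^{-1}xb]\rangle.$$
This is the two-bridge presentation of the Whitehead link group. By geometrization and Mostow rigidity, $Y$ is the Whitehead link exterior. In particular $T$ is essential.

Since $\alpha\notin\pi_1T$, the arc $k$ is not homotopic into $T$. It follows that $F$ is incompressible on both sides. Now $M_b$ is a handlebody and $M_w$ is a compression body, so $M$ is irreducible.

Let $T'\subset M$ be an incompressible torus that meets $F$ minimally. If it misses $F$, it is parallel to $T_1$. Otherwise let $B$ be an annulus of $T'\cap M_w$. It is not parallel into $F$.

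If $\partial B$ were essential in $T$, then $B$ would be parallel into $T$ in the hyperbolic manifold $Y$. The region of parallelism would contain $k$, which is impossible.

So the two curves of $\partial B$ bound disks in $T$. If the disks are nested, $B$ and an annulus in $F$ bound a knot exterior in $M_w$. If they are disjoint, each contains one vertex, and $B$ and the tube bound a knot exterior. The group $\pi_1M_w=\mathbb Z^2*\mathbb Z$ contains no nontrivial knot group, so the knot is trivial. Hence the disks are disjoint and $B$ is parallel to the tube.

The annuli of $T'\cap M_b$ are then parallel to the black tube, and $T'$ is parallel to $T_0$. Finally, $M$ is not Seifert fibered, because $M(r_2)$ has a hyperbolic piece. So $M$ is hyperbolic. By (2.1), $M(r_1)$ is irreducible and $\partial$-irreducible.

The white faces other than $D$ are nonseparating and not parallel to $D$. So they are joined by disjoint annuli to essential curves on $T_1$. These annuli, the disk faces and the two vertices form a connected surface in $M(r_1)$ of Euler characteristic 0.

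For $E_1$ it has one boundary component, so it is a Möbius band. The frontier of its neighborhood is an essential annulus.

For $E_2$ it is an incompressible annulus $A$, and we may assume that it separates. Each side contains an arc of $K_1$ and a triangular face of the graph on $T$. On $A$, one edge of this triangle joins the two vertices, and the other two are essential loops. A neighborhood in that side of $A$, the arc and the triangle therefore has fundamental group
$$\langle g,y\mid g^2y^{\pm1}g^{-1}y^{\pm1}\rangle,$$
which maps onto the symmetric group $S_3$. If $A$ were boundary parallel through that side, this neighborhood would be cut from a solid torus by a longitudinal annulus, and would itself be a solid torus. So $A$ is essential. □

We now recall what we need about chain links. A filling is *exceptional* if it is not hyperbolic.

**Theorem 7.2** ([MP], [MPR], [M, §1]).

1. *The exceptional slopes on a cusp of $C_5$, $C_4$, $C_3$ are respectively $\{0,1,\infty\}$, $\{0,1,2,\infty\}$, $\{0,1,2,3,\infty\}$. All exceptional fillings of these manifolds are graph manifolds.*
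2. *The isometries of $C_5$ act transitively on the slopes $-1,\frac12,2$ of all its cusps. Those of $C_4$ act transitively on the slopes $-1,\frac12,\frac32,3$. Moreover $C_5(-1)=C_4$ and*
$$C_4(-1,s_2,s_3,s_4)=C_3(s_2+1,s_3,s_4+1).$$
3. *An exceptional filling of $C_5$ or $C_4$ that leaves a cusp unfilled contains a slope listed for that manifold in (1) or (2).*
4. *An exceptional filling of $C_3$ that leaves a cusp unfilled contains a slope listed in (1), or is one of the unordered pairs $(-1,-1)$, $(\frac32,\frac52)$, $(4,\frac12)$. These pairs give toroidal manifolds.*
5. *$C_3(s,0)$ is toroidal if $\Delta(s,\infty)\ge2$, and $C_3(s,3)$ is toroidal if $\Delta(s,1)\ge2$.*

*Proof of Theorem 1.1.* If all vertices of $\Gamma_2$ are parallel, apply Lemmas 2.2 and 4.2. If $t=2$ and they are antiparallel, apply Lemmas 5.4 and 5.5. Otherwise $t\ge3$, and we apply Proposition 6.4 and Lemma 4.3. We conclude that (3) holds or $M$ is of chain type.

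Suppose $M$ is of chain type. Write $\{r_1,r_2\}=\{r,r'\}$ with $r\in\{0,1,\infty\}$. The slopes $0,1,\infty,-1,\frac12,2$ are all within distance 2 of $r$, so $r'$ is not among them. Apply Theorem 7.2(3) to $M(r')$. Since $M$ is hyperbolic, one of the filled cusps has slope $-1$, $\frac12$ or $2$.

So $M$ is obtained from $C_4$ by filling at most two cusps. In the coordinates of $C_4$, we have $r\in\{0,1,2,\infty\}$, and $r'$ is not in this set. Applying Theorem 7.2(3) again gives two possibilities.

The first is that a filled cusp has slope $-1$, $\frac12$, $\frac32$ or $3$. Then $M$ is $C_3$ or $C_3(s)$. Theorem 7.2(4) lists its exceptional slopes, and the pairs at distance 3 are exactly those in (1) and (2).

The second is that $r'$ is one of these four slopes and no filling slope is. After an isometry, $r'=-1$, and so $r=2$. Then $M(r')=C_3(s_2+1,s_3,s_4+1)$, and no entry lies in $\{0,1,2,3,\infty\}$. So the entries form one of the three pairs in Theorem 7.2(4). The first and third entries cannot be $\frac32$, $\frac52$ or $4$, and the second cannot be $-1$, $\frac12$ or $\frac32$. Up to reversing the order of the cusps, this leaves
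$$s_2=s_4=-2\qquad\text{or}\qquad(s_2,s_3)=(-\tfrac12,4).$$
This is case (4).

For the converse, case (3) is Lemma 7.1. The other manifolds are hyperbolic by Theorem 7.2. For $C_3$ itself, both fillings are annular and toroidal by [GW1, Lemma 7.6]. In the remaining cases one of the two fillings is toroidal, by Theorem 7.2(4) or (5). The other is a graph manifold bounded by one torus. It is irreducible and $\partial$-irreducible by (2.1), and hence annular. □

Corollary 1.2 follows from Theorem 1.1 and [GW1, Theorem 1.1], since every other manifold in the two lists has two boundary components.
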